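\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\ZR{\mathbb R}
\def\ZI{\mathbb I}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Null sets and the Hilbert transform]{On null sets and the Hilbert transform of indicator functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42A50, 42B20}
\keywords{Hilbert transform, exceptional null set, Boole's identity}

\begin{abstract}
We give a short elementary proof of Karagulyan's theorem that the maximal Hilbert transform of an indicator function can be infinite at every point of a prescribed null set. The required set is a limit of level sets of explicit rational functions. The same method yields a continuous integrable function with this property, which answers a question of Karagulyan.
\end{abstract}
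\maketitle

\section{Introduction}
An almost everywhere convergence theorem raises the question of which null sets can be exceptional for it. Often all of them can. Lusin \cite{Lus} showed this for radial limits of bounded analytic functions, Kahane and Katznelson \cite{KaKa} for Fourier series of continuous functions, and Karagulyan \cite{Kar1} for general operator sequences having a localization property.

This note deals with the truncated and maximal Hilbert transforms
\begin{equation*}
H_\varepsilon f(x)=\frac1\pi\int_{|t-x|>\varepsilon}\frac{f(t)}{x-t}\,dt,\qquad
H^*f(x)=\sup_{\varepsilon>0}|H_\varepsilon f(x)|
\end{equation*}
of a function $f\in L^1(\ZR)$. It is classical that $H^*f$ is finite almost everywhere. Write $\ZI_E$ for the indicator function of a set $E$, and $|E|$ for its Lebesgue measure. Our purpose is to give a simple proof of the main result of \cite{Kar2}.

\begin{theorem}[Karagulyan \cite{Kar2}]\label{T1}
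If $e\subset\ZR$ has measure zero, then there is a measurable set $E\subset\ZR$ with $|E|<\infty$ and
\begin{equation*}
H^*\ZI_E(x)=\infty\quad\text{for every }x\in e.
\end{equation*}
\end{theorem}

The proof in \cite{Kar2}, the only earlier one known to us, constructs nested open neighborhoods of $e$ by induction. Each step adds a piece to $E$ by means of an inversion theorem for level sets of $H\ZI_F$, which rests on the $L^2$ theory of the Hilbert transform. The interaction between the pieces is controlled by Whitney partitions and the Stein--Weiss identity \cite{StWe}.

We instead put a point mass $m_k$ at the center $c_k$ of each interval of a cover of $e$, and let $E$ be the limit of the sets
\begin{equation*}
\Big\{t\in\ZR:\ \sum_{k=1}^n\frac{m_k}{c_k-t}>1\Big\}.
\end{equation*}
All terms of this sum have positive imaginary part in the upper half-plane, so they cannot cancel there, and no interaction has to be controlled. The proof uses only the factorization of a polynomial, elementary integrals and the completeness of $L^1$.

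The same lemma also gives the following.

\begin{theorem}\label{T2}
If $e\subset\ZR$ has measure zero, then there is a function $f\in C(\ZR)\cap L^1(\ZR)$ with $0\le f\le 1$ and
\begin{equation*}
H^*f(x)=\infty\quad\text{for every }x\in e.
\end{equation*}
\end{theorem}

A continuous integrable example for closed $e$ is given in \cite[Theorem 2]{Kar2}. The general case was posed in \cite[Problem 1]{Kar2} and is listed as open in \cite{Kar3}. We are not aware of an earlier solution.

The tools are classical, although we prove everything that we use. Formula \eqref{boole} below is due to Boole \cite{Boo} and was rediscovered by Loomis \cite{Loo}. A factorization of the same kind as \eqref{prod} underlies \cite[Lemma 1]{Kar2}. Formula \eqref{log} is the rational case of the exponential representation of Aronszajn and Donoghue \cite{ArDo}, which defines the Krein spectral shift. In that theory it is known that the shift of a singular measure $\mu$ is a multiple of an indicator function, and a comparison of kernels like \eqref{ker} shows that its Hilbert transform is infinite $\mu$-almost everywhere; see Poltoratski \cite[Section 3]{Pol}. Here we need a bound at every point of $e$, which may carry no mass at all, and this is supplied by \eqref{key}. The idea of taking the logarithm of a large function with values in a half-plane is familiar from the Kahane--Katznelson theorem, as is the division of a cover into finite blocks in the proof of Theorem \ref{T2}. The averaging over levels in that proof is a standard device, going back to Cartan and Frostman.

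\section{An intermediate result}
For a real rational function $S$, we write $\{S>\lambda\}$ for the set of real $t$, other than poles, at which $S(t)>\lambda$.

\begin{lemma}\label{L1}
Let $\lambda>0$, $m_k>0$, $c_k\in\ZR$, and put
\begin{equation*}
S(z)=\sum_{k=1}^n\frac{m_k}{c_k-z},\qquad E=\{S>\lambda\}.
\end{equation*}
Then
\begin{equation}\label{boole}
|E|=\frac1\lambda\sum_{k=1}^nm_k,
\end{equation}
and for all $x\in\ZR$ and $\varepsilon>0$
\begin{equation}\label{low}
\pi H_\varepsilon\ZI_E(x)\ge\ln\frac{|\lambda-S(x+i\varepsilon)|}{4\lambda}.
\end{equation}
In particular, for each $k$,
\begin{equation}\label{key}
\pi H_\varepsilon\ZI_E(x)\ge\ln\frac{m_k}{8\lambda\varepsilon}\quad\text{whenever }|x-c_k|\le\varepsilon.
\end{equation}
\end{lemma}

\begin{proof}
After merging terms with equal poles, we may assume that $c_1<\dots<c_n$. The function $S$ increases from $0$ to $+\infty$ to the left of $c_1$, increases from $-\infty$ to $+\infty$ between consecutive poles, and is negative to the right of $c_n$. Hence $E$ is the union of $n$ disjoint intervals $(a_k,c_k)$, where $S(a_k)=\lambda$. The polynomial $(1-S(z)/\lambda)\prod_k(z-c_k)$ is monic of degree $n$ and vanishes at each $a_k$, so
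\begin{equation}\label{prod}
1-\frac{S(z)}{\lambda}=\prod_{k=1}^n\frac{z-a_k}{z-c_k}.
\end{equation}
Comparing the coefficients of $1/z$ at infinity gives $\sum m_k/\lambda=\sum(c_k-a_k)$, which is \eqref{boole}. For $z=x+i\varepsilon$, \eqref{prod} also gives
\begin{equation}\label{log}
\ln\Big|1-\frac{S(z)}{\lambda}\Big|=\sum_{k=1}^n\ln\frac{|z-a_k|}{|z-c_k|}
=\int_E\frac{x-t}{(x-t)^2+\varepsilon^2}\,dt.
\end{equation}
The last integral differs from $\pi H_\varepsilon\ZI_E(x)$ by at most the $L^1$ distance between the two kernels, which is
\begin{equation}\label{ker}
2\int_0^\varepsilon\frac{s\,ds}{s^2+\varepsilon^2}
+2\int_\varepsilon^\infty\Big(\frac1s-\frac{s}{s^2+\varepsilon^2}\Big)ds=\ln2+\ln 2.
\end{equation}
This proves \eqref{low}. Finally, if $|x-c_k|\le\varepsilon$, then
\begin{equation*}
|\lambda-S(z)|\ge\im S(z)=\sum_{j=1}^n\frac{m_j\varepsilon}{(x-c_j)^2+\varepsilon^2}\ge\frac{m_k}{2\varepsilon},
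\end{equation*}
and \eqref{key} follows.
\end{proof}

\section{Proofs of the theorems}
In both proofs we pass to $L^1$ limits by the trivial bound
\begin{equation}\label{triv}
|H_\varepsilon f(x)|\le\frac{\|f\|_1}{\pi\varepsilon},
\end{equation}
which holds at every point $x$.

\begin{proof}[Proof of Theorem \ref{T1}]
For each $j\ge1$, cover $e$ by a sequence of nonempty open intervals of total length less than $4^{-j}$, and give each interval $I$ of this cover the mass $2^j|I|$. Arrange the intervals of all the covers in one sequence $I_k$, with centers $c_k$ and masses $m_k$. Then
\begin{equation}\label{cover}
\sum_{k=1}^\infty m_k<1,\qquad \sup_{k:\,x\in I_k}\frac{m_k}{|I_k|}=\infty\quad\text{for every }x\in e.
\end{equation}
Put
\begin{equation*}
S_n(z)=\sum_{k=1}^n\frac{m_k}{c_k-z},\qquad E_n=\{S_n>1\}.
\end{equation*}
If $p>n$ and $0<\delta<1$, then
\begin{equation*}
E_n\cup E_p\subset\{S_n>1-\delta\}\cup\{S_p-S_n>\delta\}.
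\end{equation*}
Formula \eqref{boole} applies to all four of these sets. It shows that $|E_n|\le|E_p|<1$ and that
\begin{equation*}
\|\ZI_{E_p}-\ZI_{E_n}\|_1\le2\big(|E_n\cup E_p|-|E_n|\big)\le\frac{2\delta}{1-\delta}+\frac2\delta\sum_{k>n}m_k.
\end{equation*}
Taking first $\delta$ small and then $n$ large, we see that $\ZI_{E_n}$ is a Cauchy sequence in $L^1(\ZR)$. Its limit equals $0$ or $1$ almost everywhere, so it is the indicator of a set $E$ with $|E|\le1$.

Apply \eqref{key} to $E_n$, $n\ge k$, with $\lambda=1$ and $\varepsilon=|I_k|$, and let $n\to\infty$. By \eqref{triv},
\begin{equation*}
\pi H_{|I_k|}\ZI_E(x)\ge\ln\frac{m_k}{8|I_k|}\quad\text{for all $k$ and all }x\in I_k.
\end{equation*}
By \eqref{cover}, $H^*\ZI_E(x)=\infty$ for every $x\in e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Keep the intervals $I_k$ and their centers $c_k$. Since $\sum|I_k|<\infty$, there are integers $n_1<n_2<\dots$ with $\sum_{k\ge n_j}|I_k|\le\exp(-4^j)$. Let $B_j=\{k:\,n_j\le k<n_{j+1}\}$ and
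\begin{equation*}
T_j(z)=\sum_{k\in B_j}\frac{\exp(4^j)|I_k|}{c_k-z},\qquad
g_j(t)=\int_1^2\ZI_{\{T_j>\lambda\}}(t)\,d\lambda.
\end{equation*}
Then $0\le g_j\le1$, and $\|g_j\|_1\le1$ by \eqref{boole}. For every complex number $w$,
\begin{equation*}
\int_1^2\ln\frac{|\lambda-w|}{4\lambda}\,d\lambda\ge\int_{-1/2}^{1/2}\ln|s|\,ds-\ln8=-1-\ln16>-4.
\end{equation*}
Hence, integrating \eqref{low} and \eqref{key} over $\lambda\in[1,2]$, we obtain
\begin{align}
\pi H_\varepsilon g_j(x)&\ge-4,&& x\in\ZR,\ \varepsilon>0,\label{g1}\\
\pi H_{|I_k|}g_j(x)&\ge4^j-4,&& |x-c_k|\le|I_k|,\ k\in B_j.\label{g2}
\end{align}
Let $h_j=\frac12\min_{k\in B_j}|I_k|$ and
\begin{equation*}
f_j(x)=\frac1{h_j}\int_0^{h_j}g_j(x+s)\,ds,\qquad f=\sum_{j=1}^\infty2^{-j}f_j.
\end{equation*}
Each $f_j$ is continuous, with $0\le f_j\le1$ and $\|f_j\|_1\le1$. So the series converges uniformly and in $L^1$, and we have $f\in C(\ZR)\cap L^1(\ZR)$ and $0\le f\le1$.

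By Fubini's theorem, $H_\varepsilon f_j(x)$ is the average of $H_\varepsilon g_j$ over $[x,x+h_j]$. Thus $f_j$ satisfies \eqref{g1} everywhere, and it satisfies \eqref{g2} for $x\in I_k$, $k\in B_j$. By \eqref{triv} we may apply $H_\varepsilon$ to the series term by term, which gives
\begin{equation*}
\pi H_{|I_k|}f(x)\ge2^{-j}(4^j-4)-4\sum_{l\ne j}2^{-l}=2^j-4,\qquad x\in I_k,\ k\in B_j.
\end{equation*}
Every $x\in e$ lies in $I_k$ for infinitely many $k$, and each $B_j$ is finite. So the last bound holds at $x$ with arbitrarily large $j$, and $H^*f(x)=\infty$.
\end{proof}

\end{document}
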